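\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}

\def\X{\mathcal X}
\def\CC{\mathcal C}
\def\e{\mathrm e}
\def\I{\mathbf 1}
\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Hitting Times and Extreme Values at Every Point]{Hitting Times and Extreme Values at Every Point for Typical Quadratic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hitting Time Statistics, Extreme Value Theory, extremal index, escape rates, quadratic family}
\subjclass[2020]{37A50, 37E05, 37D25, 60G70}

\begin{abstract}
We determine the Hitting Time Statistics and the Extreme Value Laws of almost every chaotic quadratic map at every point of its attractor. Visits to shrinking balls are asymptotically Poisson at each non-periodic point. At a periodic point with multiplier $\Lambda$ they are compound Poisson, with extremal index $1-1/|\Lambda|$. We also give one formula for the probability of avoiding a small interval. It is valid for all intervals and all times, has a polynomial error, and yields the local escape rate at every point. These results rest on a Diophantine-type condition on the critical orbit, which we verify for almost every parameter. Some such condition is needed: we construct a Misiurewicz map with a non-periodic point at which the extremal index vanishes along a sequence of radii. For an arbitrary Collet--Eckmann map with infinite critical orbit, the exceptional points have Hausdorff dimension zero.
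\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the Extreme Value Laws (EVL) and the Hitting Time Statistics (HTS) of typical unimodal maps without any restriction on the position of the target.

A map $f:I\to I$ of a compact interval is \emph{S-unimodal} if it is $C^3$, has negative Schwarzian derivative, maps $\partial I$ into itself, and has a single critical point $c$, which is interior and satisfies $f''(c)<0$. We write
\[
c_k=f^k(c),\qquad D_k=|Df^{k-1}(c_1)|.
\]
Let $\CC$ be the class of S-unimodal maps whose periodic orbits are all repelling, whose critical orbit is infinite, and for which $D_k$ grows exponentially (the Collet--Eckmann condition). Each $f\in\CC$ has a unique absolutely continuous invariant probability (acip) $\mu$, whose support we denote by $\X$. Our main example is the quadratic family $f_a(x)=1-ax^2$, $0<a\le2$. By Lyubich \cite{Ly} and Avila and Moreira \cite{AM}, almost every $f_a$ either has an attracting cycle or belongs to $\CC$.

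\subsection{Extreme Value Laws}

Fix $\zeta\in\X$ and a continuous, strictly decreasing function $g$, possibly with $g(0)=+\infty$. Put
\[
X_n(x)=g(|f^n(x)-\zeta|),\qquad M_n=\max\{X_0,\dots,X_{n-1}\},
\]
and choose levels $u_n$ with
\begin{equation}\label{eq:un}
n\mu(X_0>u_n)\to\tau>0.
\end{equation}
For independent variables, \eqref{eq:un} would give $\mu(M_n\le u_n)\to\e^{-\tau}$. If the limit is $\e^{-\theta\tau}$, then $\theta$ is called the \emph{extremal index}. A value $\theta<1$ indicates that exceedances come in clusters.

Collet \cite{Col} proved that $\theta=1$ for $\mu$-a.e.\ $\zeta$ for interval maps with exponential decay of correlations. Freitas, Freitas and Todd \cite{FFT1} showed that EVL and HTS are equivalent. Combining this with \cite{BT}, they extended Collet's theorem to multimodal maps with an acip. For Benedicks--Carleson maps, the critical point and the critical value were treated in \cite{FF,FFT1}. A theorem about almost every $\zeta$ gives no information on a prescribed observable, whose maximum is not placed at random. This leads to the question of what happens at every $\zeta$.

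\subsection{Hitting Time Statistics}

For a set $J$ with $\mu(J)>0$, let $r_J(x)=\inf\{j\ge1:f^j(x)\in J\}$, and let
\[
N_J(x)=\sum_{j\ge1}\I_J(f^j(x))\,\delta_{j\mu(J)}
\]
be the rescaled point process of visits. The lower and upper \emph{escape rates} through $J$ are the lower and upper limits of $-\frac1n\log\mu(r_J>n)$.

For uniformly hyperbolic systems, periodic points behave differently from typical ones \cite{Hir,HV,KL}. The work of Freitas, Freitas and Todd \cite{FFT2,FFT3} brought out a dichotomy: the limit should be Poisson at every non-periodic point, and compound Poisson at every periodic point. This has been proved for expanding maps \cite{FP,K2,AFV}, for Manneville--Pomeau maps \cite{FFTV} and for Sinai billiards \cite{CNZ}, among others.

Much less is known in the presence of a critical point. Periodic points \cite{FFT3} and local escape rates \cite{DT} have been studied under restrictions on the critical orbits and on the target. Bansard-Tresse and Freitas \cite{BF} used inducing to reach quadratic maps of Misiurewicz type, covering all centres when the critical orbit is finite. Misiurewicz parameters form a null set \cite{Sa}. To our knowledge the dichotomy was not known for any map with a recurrent critical point. General limit theorems for non-uniformly hyperbolic systems, such as \cite{CC,BS}, concern typical centres.

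The obstacle is the density of $\mu$, which has a one-sided square root singularity at each $c_k$. A small interval may receive almost all of its mass from a tiny part of one such spike, and it may be close to periodic orbits of any period.

\subsection{Main Results}

If $p$ is periodic with least period $q$, let $\Lambda_p=Df^q(p)$. Define
\[
\theta(\zeta)=\begin{cases}1&\text{if $\zeta$ is not periodic,}\\ 1-1/|\Lambda_\zeta|&\text{if $\zeta$ is periodic.}\end{cases}
\]
We say that \emph{the dichotomy holds at $\zeta$} if, with $\theta=\theta(\zeta)$ and $B=(\zeta-\rho,\zeta+\rho)$, the following statements are true.
\begin{enumerate}[(a)]
\item As $\rho\to0$, $N_B$ converges in distribution to a compound Poisson process. Its clusters arrive at rate $\theta$ and have size $i\geq1$ with probability $\theta(1-\theta)^{i-1}$. For $\theta=1$ this is the standard Poisson process.
\item As $\rho\to0$, $\mu(r_B>t/\mu(B))\to\e^{-\theta t}$ for every $t\ge0$.
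\item $\mu(M_n\le u_n)\to\e^{-\theta\tau}$ whenever \eqref{eq:un} holds.
\item Both escape rates through $B$, divided by $\mu(B)$, tend to $\theta$ as $\rho\to0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For Lebesgue almost every $a\in(0,2]$ such that $f_a$ has no attracting cycle, the dichotomy holds at every point of $\X$.
\end{theorem}

The relevant property of the parameter is that the critical orbit does not come exponentially close to itself.

\begin{condition}[S]
For every $\varepsilon>0$ we have $\inf_{1\le k<l}\e^{\varepsilon l}|c_l-c_k|>0$.
\end{condition}

Under (S) we can treat all small intervals at once. For a periodic point $p$ let $A_p(x)=p+\Lambda_p(x-p)$. For an interval $J$ put
\[
\theta(J,p)=\frac{|\{x\in J: A_p^i(x)\notin J\text{ for all }i\ge1\}|}{|J|},\qquad \theta(J)=\inf_p\theta(J,p),
\]
where $|\cdot|$ is Lebesgue measure. We shall see that $\theta(J)$ is bounded away from zero and that at most one periodic point matters in the infimum.

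\begin{theorem}\label{thm:uniform}
Let $f\in\CC$ satisfy \emph{(S)}. There are $C,\beta>0$ such that, for every sufficiently short interval $J\subset\X$ and every $n\ge0$,
\begin{equation}\label{eq:uniform}
\big|\log\mu(r_J>n)+\theta(J)\mu(J)\,n\big|\le C|J|^\beta\big(1+\mu(J)\,n\big).
\end{equation}
Moreover, the dichotomy holds at every point of $\X$.
\end{theorem}

Estimates that are uniform in the target were previously developed for cylinders in mixing processes; see \cite{Ab}. The next result shows that (S) is typical.

\begin{theorem}\label{thm:param}
Let $(f_a)$ be a one-parameter family of S-unimodal maps with critical point $0$, jointly $C^3$ in the parameter and the variable. Let $\mathcal A$ be the set of $a$ such that $f_a\in\CC$, such that $|c_n|\ge n^{-\gamma}$ for some $\gamma$ and all large $n$, and such that
\begin{equation}\label{eq:trans}
T(a):=\sum_{i\ge0}\frac{\partial_af_a(c_i)}{Df_a^i(c_1)}\ne0.
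\end{equation}
Then $f_a$ satisfies \emph{(S)} for almost every $a\in\mathcal A$.
\end{theorem}

Without (S), the method still replaces the null set of exceptional centres in \cite{Col,FFT1} by the explicit set
\[
\mathcal E=\Big\{\zeta:\ \inf_{k\ge1}\e^{\varepsilon k}|\zeta-c_k|=0\text{ for some }\varepsilon>0\Big\}.
\]

\begin{corollary}\label{cor:all}
For every $f\in\CC$ the set $\mathcal E$ has Hausdorff dimension zero, and the dichotomy holds at every $\zeta\in\X\setminus\mathcal E$. At these points $M_n$ has a classical EVL under linear normalisation. It is of Gumbel, Fr\'echet or Weibull type when $g(x)$ is $-\log x$, $x^{-\gamma}$ or $-x^{\gamma}$, respectively, with $\gamma>0$.
\end{corollary}

One might expect the Collet--Eckmann condition, or at least a non-recurrent critical point, to be enough for the dichotomy everywhere. This is false.

\begin{theorem}\label{thm:example}
There are parameters $a$ arbitrarily close to $2$ for which $f_a\in\CC$ has a non-recurrent critical point and the following holds. There are a non-periodic point $\zeta\in\X$ and balls $B_n$ centred at $\zeta$, with radii tending to $0$, such that
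\[
\mu\big(r_{B_n}>t/\mu(B_n)\big)\to1\quad\text{for every }t>0.
\]
In particular, there is no $\theta>0$ for which the HTS at $\zeta$ is $\e^{-\theta t}$.
\end{theorem}

The main step is in Section~\ref{sec:short}. A small interval is either far from the early part of the critical orbit, or close to exactly one point of it. In the first case $\mu$ is nearly uniform on the interval, and short returns come from a single periodic orbit. In the second case the orbit of that one point keeps short returns away, however little of the spike the interval contains. Section~\ref{sec:limits} derives the limit laws, Section~\ref{sec:param} deals with parameters, and Section~\ref{sec:example} contains the example. We do not treat multimodal or higher dimensional maps, and we do not locate the exact threshold between (S) and the behaviour in Theorem~\ref{thm:example}.

Throughout, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $f$, unless stated otherwise. We write $\Upsilon=\max\{2,\sup|Df|\}$ and $\mu_J=\mu|_J/\mu(J)$.

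\section{Short returns to an arbitrary interval}\label{sec:short}

\subsection{Known facts}

A \emph{pullback} of order $n$ of an interval $T$ is a component $W$ of $f^{-n}(T)$. Its \emph{chain} consists of the components $W_i$ of $f^{-(n-i)}(T)$ containing $f^i(W)$, for $0\le i<n$. We only pull back intervals disjoint from $\partial I$. If no $W_i$ contains $c$, then $f^n:W\to T$ is a diffeomorphism. If $c\in W_i$, then $c_{n-i}\in T$.

Let $\sigma_k$ be the measure $|x-c_k|^{-1/2}dx$ on the side of $c_k$ onto which $f^k$ folds a small neighbourhood of $c$. Note that $\sigma_k(E)\le2|E|^{1/2}$ for every measurable $E$.

We use the following properties of a map $f\in\CC$.

\begin{enumerate}[(P1)]
\item There are $\delta_0,\lambda>0$ such that pullbacks of order $n$ of intervals shorter than $\delta_0$ have length at most $C\e^{-\lambda n}$ \cite{NS,NP}. Consequently $|\Lambda_p|\ge\e^{\lambda q}$ if $p$ has period $q$.

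\item The set $\X$ is a cycle of disjoint intervals with endpoints in the critical orbit, and $c$ is an interior point of it. The density of $\mu$ is bounded below on $\X$ \cite{K1} and belongs to $L^{3/2}$ \cite{NvS}. Thus $|E|/C\le\mu(E)\le C|E|^{1/3}$ for $E\subset\X$.

\item (Koebe principle \cite[Chapter IV]{MS}.) Let $f^n:W\to T$ be a diffeomorphism mapping $W'$ onto $T'$. Suppose that $T$ contains the $t$-scaled neighbourhood of $T'$, meaning that both components of $T\setminus T'$ have length at least $t|T'|$, where $t\ge1$. Then $W$ contains the $t/3$-scaled neighbourhood of $W'$, and the distortion of $f^n$ on $W'$ is at most $(1+1/t)^2$.

\item Suppose that $\X$ is connected, so that $\mu$ is mixing. There is an interval $\Delta\subset\X$, partitioned mod $0$ into intervals $\Delta_i$, with the following properties \cite{BLS}. Some iterate $f^{R_i}$ maps $\Delta_i$ diffeomorphically onto $\Delta$ with uniformly bounded distortion, and $\sum_i\e^{3\epsilon R_i}|\Delta_i|<\infty$ for some $\epsilon>0$. For small $\epsilon$, the transfer operator of the associated tower has a spectral gap on H\"older functions growing at most like $\e^{\epsilon\ell}$ on level $\ell$ \cite[Section 3]{Y2}. After decreasing $\lambda$, this gives, for bounded measurable $\psi\ge0$ and Lipschitz $\phi$,
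\begin{gather}
\Big|\frac1{|\Delta|}\int_\Delta\psi\circ f^n\,dx-\int\psi\,d\mu\Big|\le C\e^{-\lambda n}\|\psi\|_\infty,\label{eq:TV}\\
\Big|\int\phi\cdot\psi\circ f^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le C\e^{-\lambda n}\|\phi\|_{\rm Lip}\|\psi\|_*.\notag
\end{gather}
Here $\|\psi\|_*=\sum_i\sum_{\ell<R_i}\e^{\epsilon\ell}\int_{\Delta_i}\psi\circ f^\ell\,dx$, so that $\int\psi\,d\mu\le C\|\psi\|_*\le C^2\|\psi\|_\infty$. (If the $R_i$ have a common divisor, each cyclic component of the tower projects to $\mu$, and the estimates are the same.)
\end{enumerate}

Squeeze the indicator of an interval $H$ between two functions with Lipschitz constant $\e^{\lambda n/2}$ and use (P2). After decreasing $\lambda$ once more, we obtain
\begin{equation}\label{eq:DC}
\Big|\int_H\psi\circ f^n\,d\mu-\mu(H)\int\psi\,d\mu\Big|\le C\e^{-\lambda n}\|\psi\|_*\quad\text{for every interval }H.
\end{equation}

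Suppose that $\X$ has $s>1$ components. Each lies inside a restrictive interval on which $f^s$ is, up to orientation, a map in $\CC$ whose acip has connected support. Its postcritical orbit has the form $(c_{sk-i})_{k\ge1}$, and the periodic points near the component keep their multipliers. Passing to $f^s$ divides times by $s$, up to a bounded error, and multiplies $\mu(J)$ by $s$. So it suffices to prove Theorem~\ref{thm:uniform} and Corollary~\ref{cor:all} for connected $\X$. We assume this until the end of Section~\ref{sec:limits}.

\subsection{Regular and critical intervals}

Fix $0<\alpha<1/20$ with $\alpha(1+\lambda^{-1}\log\Upsilon)<1/4$, and put $\beta=\alpha/5$ and $C_1=(\e^{\lambda/2}-1)^{-1}$. Let $J\subset\X$ be an interval whose length $\delta$ is small, depending only on $f$. Set
\[
m=\lceil11\lambda^{-1}\log(1/\delta)\rceil,\qquad\text{so that}\qquad C\e^{-\lambda m}\le\delta^{10}.
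\]
Let $J^t$ denote the $\delta^t$-neighbourhood of $J$. We call $J$ \emph{regular} if $J^{1-\alpha}$ contains none of $c_1,\dots,c_m$, and \emph{critical} otherwise. A periodic point $p$ is \emph{resonant} if
\[
\dist(p,J)\le C_1\delta\quad\text{and}\quad|\Lambda_p|\le\delta^{-\alpha/4}.
\]
By (P1), its period $q$ is then at most $\frac{\alpha}{4\lambda}\log(1/\delta)<m$.

\begin{proposition}\label{prop:short}
Suppose that $J$ is regular or that $f$ satisfies \emph{(S)}. Then there is at most one resonant point, and there is none if $J$ is critical. For $x\in J$, let $\kappa(x)=\#\{1\le i\le m/q:A_p^i(x)\in J\}$ if there is a resonant point $p$, of period $q$, and let $\kappa=0$ otherwise. Then:
\begin{enumerate}[\rm(i)]
\item $\#\{1\le j\le m:f^j(x)\in J\}=\kappa(x)$ outside a set of $\mu_J$-measure $O(\delta^\beta)$;
\item if $J$ is regular, then $\mu_J(E)=|E|/\delta+O(\delta^\alpha)$ for every measurable $E\subset J$;
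\item $\mu_J(\kappa=0)=\theta(J)+O(\delta^\beta)$, and $\theta(J)\ge(1-\e^{-\lambda})/2$.
\end{enumerate}
\end{proposition}

We shall use the following description of $\mu$. Let $T\supset J$ be shorter than $\delta_0$. At most two pullbacks of $T$ of order $m$ meet $\partial\Delta$. Hence \eqref{eq:TV} and (P1) give, for $E\subset J$,
\begin{equation}\label{eq:mu}
\mu(E)=\frac1{|\Delta|}\sum_W|W\cap f^{-m}(E)|+O(\delta^{10}),
\end{equation}
where $W$ runs over the pullbacks of $T$ of order $m$ contained in $\Delta$. Recall also that $\mu(J)\ge\delta/C$.

\begin{proof}[Proof of Proposition~\ref{prop:short} for regular $J$, except for {\rm(iii)}]
All pullbacks of $J^{1-\alpha}$ of order at most $m$ are diffeomorphic. By (P3), the corresponding inverse branches have distortion $1+O(\delta^\alpha)$ within distance $C_1\delta$ of $J$. So \eqref{eq:mu}, with $T=J^{1-\alpha}$, gives (ii).

We make repeated use of the following observation. Suppose that $j\le m$, that $x$ and $f^j(x)$ are within $C_1\delta$ of $J$, and that $|Df^j(x)|\le\delta^{-\alpha/4}$. Then
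\begin{equation}\label{eq:affine}
Df^j=\big(1+O(\delta^{\alpha/4})\big)Df^j(x)\quad\text{on }J^{1-\alpha/2}.
\end{equation}
Indeed, the inverse branch sending $f^j(x)$ to $x$ has distortion $1+O(\delta^{\alpha/4})$ on the ball of radius $4\delta^{1-3\alpha/4}$ about $f^j(x)$. The image of this ball contains $J^{1-\alpha/2}$.

\emph{Uniqueness.} Let $p_1,p_2$ be resonant, with periods $q_1,q_2$, and let $F_i=f^{q_i}$. By \eqref{eq:affine}, $F_i$ is expanding on $J^{1-\alpha/2}$, so $p_i$ is its only fixed point there. The point $F_2(p_1)$ is within $O(\delta^{1-\alpha/4})$ of $J$. It is fixed by $F_1$, because $F_1$ and $F_2$ commute. Hence $F_2(p_1)=p_1$, and so $p_1=p_2$.

\emph{Slow returns.} Let $x\in J$ and $j\le m$. Put $F=f^j$, and suppose that $F(x)\in J$ and $|DF(x)|\le\frac12\delta^{-\alpha/4}$. We claim that $|DF(x)|>1+\eta$, where $\eta=\alpha\lambda/100$. Otherwise \eqref{eq:affine} gives $|DF|\le1+2\eta$ on $J^{1-\alpha/2}$. Since $|F(x)-x|\le\delta$, induction then gives
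\[
|F^n(y)-x|\le(n+1)(1+2\eta)^n\delta<\delta^{1-\alpha/2}\qquad(y\in J,\ n\le m).
\]
So $J$ lies in a pullback of $J^{1-\alpha/2}$ of order $jm$. By (P1) this forces $\delta\le\delta^{10}$, which is absurd.

It follows that $|DF|\ge1+\eta/2$ on $J^{1-\alpha/2}$, so $F$ has a fixed point $p$ within $2\delta/\eta$ of $x$. Now $|DF(p)|\ge\e^\lambda$ by (P1). Hence $|DF|\ge\e^{\lambda/2}$ on $J^{1-\alpha/2}$, and $|x-p|\le C_1\delta$. Thus $p$ is resonant and its period $q$ divides $j$. Moreover $x\in\psi_j(J)$, where $\psi_j$ is the inverse branch of $f^j$ on $J^{1-\alpha}$ that fixes $p$.

\emph{Fast returns.} Fix $j\le m$. Every remaining point $x\in J\cap f^{-j}(J)$ has $|Df^j(x)|>\frac12\delta^{-\alpha/4}$. It therefore lies in a pullback $W'$ of $J$ with $|W'|\le4\delta^{1+\alpha/4}$. By (P3), the $\delta^{-\alpha/4}$-scaled neighbourhoods of these intervals lie in distinct pullbacks of $J^{1-\alpha}$. So these neighbourhoods are disjoint, and they are all within $O(\delta)$ of $J$. Hence $\sum|W'|=O(\delta^{1+\alpha/4})$.

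We have shown that, up to a set of length $O(\delta^{1+\alpha/4})$, the set $J\cap f^{-j}(J)$ equals $J\cap\psi_j(J)$ if there is a resonant point whose period divides $j$, and is empty otherwise. For $j=iq$, the distortion bound shows that the endpoints of $\psi_j(J)$ are within $O(\delta^{1+\alpha})$ of those of $A_p^{-i}(J)$. Summing over $j\le m$ and using (ii), we obtain (i).
\end{proof}

Now let $J$ be critical, assume (S), and choose $c_k\in J^{1-\alpha}$ with $k\le m$. Condition (S) with $\varepsilon=\lambda/400$ shows that
\begin{equation}\label{eq:sep}
c_1,\dots,c_{2m}\ \text{are pairwise more than $\delta^{1/10}$ apart.}
\end{equation}
Let $T$ and $T'$ be the intervals centred at $c_k$ with radii $\delta^{1/10}$ and $2\delta^{1-\alpha}$. Then $J\subset T'\subset T$.

\begin{lemma}\label{lem:fold}
Let $W$ be a pullback of $T$ of order $j\le m$. Then $W'=W\cap f^{-j}(T')$ is an interval whose $\delta^{-2/5}$-scaled neighbourhood lies in $W$. The image under $f^j$ of Lebesgue measure on $W'$ is comparable, within a factor $C$, to a multiple either of Lebesgue measure on $T'$ or of $\sigma_k|_{T'}$.
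\end{lemma}

\begin{proof}
If the chain of $W$ avoids $c$, apply (P3). Otherwise, by \eqref{eq:sep}, the interval $U=W_{j-k}$ is the only member of the chain containing $c$. So $f^{j-k}:W\to U$ is a diffeomorphism, and $f^{k-1}$ maps an interval $U_1\ni c_1$ diffeomorphically onto $T$.

Let $U_1'\subset U_1$ be the preimage of $T'$, and let $U'=f^{-1}(U_1')$. By (P3), $U_1$ contains the $t$-scaled neighbourhood of $U_1'$, where $t\asymp\delta^{-9/10+\alpha}$. We have $c_1-f(x)\asymp(x-c)^2$ and $|Df(x)|\asymp|x-c|$. Hence $U$ contains the $(\sqrt t/C)$-scaled neighbourhood of $U'$. Since $\sqrt t\gg\delta^{-2/5}$, a second application of (P3) gives the first assertion. Both diffeomorphisms have bounded distortion on the relevant subintervals, and the fold produces the density $|x-c_k|^{-1/2}$ on one side of $c_k$. This gives the second assertion.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:short}]
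Let $J$ be critical. A resonant point of period $q$ would give
\[
|c_{k+q}-c_k|\le C\Upsilon^q\delta^{1-\alpha}\le C\delta^{3/4},
\]
by the choice of $\alpha$. This contradicts \eqref{eq:sep}, so $\kappa=0$. By \eqref{eq:mu} and Lemma~\ref{lem:fold},
\begin{equation}\label{eq:twoterms}
\mu_J(E)\le C\Big(\frac{|E|}\delta+\frac{\sigma_k(E)}{\sigma_k(J)}+\delta^9\Big)\qquad(E\subset J),
\end{equation}
where the middle term is omitted if $\sigma_k(J)=0$.

Let $H\subset T'$ be any interval with $c_k$ as an endpoint, and let $1\le j\le m$. We claim that
\begin{equation}\label{eq:H}
|H\cap f^{-j}(J)|\le\delta^{2/5}|H|.
\end{equation}
By \eqref{eq:sep} we have $c_{k+j}\notin T$, so no pullback $W$ of $T$ of order $j$ contains $c_k$. If $W'$ meets $H$, then one component of $W\setminus W'$ lies between $c_k$ and a point of $H$, and hence inside $H$. By Lemma~\ref{lem:fold}, $|W'|\le\delta^{2/5}|W\cap H|$. Summing over $W$ proves \eqref{eq:H}.

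Let $E=J\cap f^{-j}(J)$. Applying \eqref{eq:H} to the two halves of $T'$ gives $|E|/\delta\le4\delta^{2/5-\alpha}$. If $\sigma_k(J)>0$, let $H$ be the smallest interval with endpoint $c_k$ that contains the part of $J$ charged by $\sigma_k$, and let $h=|H|$. Then $|J\cap H|\ge\min\{h,\delta\}\ge h\delta^\alpha/2$. Therefore
\[
\sigma_k(J)\ge\tfrac12\delta^\alpha h^{1/2},\qquad\sigma_k(E)\le2\delta^{1/5}h^{1/2}.
\]
So \eqref{eq:twoterms} gives $\mu_J(E)\le C\delta^{1/5-\alpha}$. Summing over $j\le m$ proves (i).

It remains to prove (iii), in both cases. If $\dist(p,J)>C_1\delta$, then $\theta(J,p)=1$. In general,
\[
1-\theta(J,p)\le\sum_{i\ge1}|\Lambda_p|^{-i}.
\]
Thus $\theta(J,p)=1-O(\delta^{\alpha/4})$ for every non-resonant $p$. If $p$ is resonant, then $J$ is regular, and the terms with $i>m/q$ contribute $O(\e^{-\lambda m})$. So (ii) gives $\theta(J,p)=\mu_J(\kappa=0)+O(\delta^\alpha)$.

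Finally, let $d=\sup_{x\in J}|x-p|\ge\delta/2$. Points of $J$ with $|x-p|>d/|\Lambda_p|$ never return to $J$ under $A_p$. They have measure at least $(1-\e^{-\lambda})\delta/2$.
\end{proof}

\section{Hitting times, escape rates and point processes}\label{sec:limits}

In this section $J$ is as in Proposition~\ref{prop:short}. Note that $\kappa$ is constant on each member of a partition of $J$ into at most $2m+1$ intervals, and that $m\mu(J)=O(\delta^\beta)$ by (P2).

\begin{proposition}\label{prop:survival}
The estimate \eqref{eq:uniform} holds for $J$.
\end{proposition}

\begin{proof}
Let $S_n=\{r_J>n\}$ and $s_n=\mu(S_n)$, with $S_n=I$ for $n\le0$. Since $S_{n+1}=f^{-1}(S_n\setminus J)$,
\begin{equation}\label{eq:rec}
s_{n+1}=s_n-\mu(J\cap S_n)\qquad(n\ge0).
\end{equation}
If $x\in\Delta_i$, $\ell<R_i$ and $f^\ell(x)\in S_n$, then $f^{R_i}(x)\in S_{n-R_i}$. Bounded distortion, (P2) and the tail bound in (P4) therefore give
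\begin{equation}\label{eq:star}
\|\I_{S_n}\|_*\le C\sum_iR_i\e^{\epsilon R_i}|\Delta_i|\,s_{n-R_i}\le C\sum_{u\ge0}\e^{-\epsilon u}s_{n-u}.
\end{equation}
Let $m'\ge m$ be the least integer with $2^m\e^{-\lambda m'}\le\delta^{10}$. Then $m'=O(m)$.

We prove by induction that $s_{n+1}\ge(1-2\mu(J))s_n$ for all $n\ge0$, and at the same time that
\begin{equation}\label{eq:hazard}
\mu(J\cap S_n)=\big(\theta(J)+O(\delta^\beta)\big)\mu(J)\,s_n\qquad(n>m').
\end{equation}
For $n\le m'$ the first statement follows from \eqref{eq:rec} and $s_n\ge1-m'\mu(J)\ge1/2$.

Let $n>m'$, and assume the first statement for all smaller indices. Then $s_{n-u}\le\e^{3\mu(J)u}s_n$ for all $u\ge0$. For $t\le m'$ this and \eqref{eq:star} give
\[
s_{n-t}=(1+O(\delta^\beta))s_n,\qquad\|\I_{S_{n-t}}\|_*\le Cs_n,
\]
with constants independent of $n$. Write $J_0=\{x\in J:\kappa(x)=0\}$ and $E=(J\cap S_m)\triangle J_0$. The set $E$ is a union of $O(2^m)$ intervals, and $\mu(E)=O(\delta^\beta\mu(J))$ by Proposition~\ref{prop:short}(i). We have
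\[
J\cap S_n=J\cap S_m\cap f^{-m}(S_{n-m}),\qquad f^{-m}(S_{n-m})\subset f^{-m'}(S_{n-m'}).
\]
Applying \eqref{eq:DC} to each interval of $J_0$ and of $E$, we obtain
\begin{align*}
\mu(J\cap S_n)&=\mu\big(J_0\cap f^{-m}(S_{n-m})\big)+O\big(\mu(E\cap f^{-m'}(S_{n-m'}))\big)\\
&=\mu(J_0)s_{n-m}+O\big(m\delta^{10}+\mu(E)\big)s_n.
\end{align*}
With Proposition~\ref{prop:short}(iii) this is \eqref{eq:hazard}. Its right-hand side is at most $2\mu(J)s_n$, which completes the induction.

Finally, sum $\log(s_{j+1}/s_j)$ over $j<n$, using \eqref{eq:rec} and \eqref{eq:hazard}. The terms with $j\le m'$ contribute $O(m'\mu(J))=O(\delta^\beta)$.
\end{proof}

For point processes we use a telescoping argument of the kind found in \cite{Col,FFT1,CC}.

\begin{proposition}\label{prop:laplace}
Let $\Psi_J(w)=(1-w)\int w^\kappa\,d\mu_J$. For every non-negative step function $h$ with compact support in $[0,\infty)$,
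\[
\int\exp\Big(-\int h\,dN_J\Big)d\mu=\exp\Big(-\int_0^\infty\Psi_J(\e^{-h(t)})\,dt\Big)+O(\delta^\beta),
\]
where the constant may depend on $h$.
\end{proposition}

\begin{proof}
Put $w_j=\e^{-h(j\mu(J))}$, $Z_i=\prod_{j\ge i}w_j^{\I_J\circ f^j}$ and $z_i=\int Z_i\,d\mu$. We have to estimate $z_1$. Observe that
\[
Z_{i+1}-Z_i=(1-w_i)(\I_J\circ f^i)Z_{i+1}.
\]
In particular, $0\le z_{i+1}-z_i\le\mu(J)$.

Suppose that $w_j=w_i$ for $i\le j\le i+m$. Write $Z_{i+m+1}=G\circ f^{i+m+1}$, where $0\le G\le1$. By invariance, Proposition~\ref{prop:short}(i) and \eqref{eq:DC},
\begin{align*}
z_{i+1}-z_i&=(1-w_i)\int_Jw_i^\kappa\cdot G\circ f^{m+1}\,d\mu+O(\delta^\beta\mu(J))\\
&=\mu(J)\Psi_J(w_i)\,z_{i+m+1}+O(\delta^\beta\mu(J)).
\end{align*}
Since $z_{i+m+1}=z_{i+1}+O(m\mu(J))$, this gives
\[
z_i=\big(1-\mu(J)\Psi_J(w_i)\big)z_{i+1}+O(\delta^\beta\mu(J)).
\]
For the remaining $O(m)$ values of $i$, the same formula holds with error $O(\mu(J))$. Also $z_i=1$ beyond an index of order $1/\mu(J)$. Iterating, we obtain
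\[
z_1=\prod_i\big(1-\mu(J)\Psi_J(w_i)\big)+O(\delta^\beta).
\]
Taking logarithms of the factors and comparing with a Riemann sum finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The first assertion is Proposition~\ref{prop:survival}. For the second, let $J=(\zeta-\rho,\zeta+\rho)\cap\X$ and $\theta=\theta(\zeta)$. We claim that, as $\rho\to0$,
\begin{equation}\label{eq:geom}
\mu_J(\kappa\ge i)\to(1-\theta)^i\qquad(i\ge1).
\end{equation}
Suppose that $\zeta$ is not periodic. The resonant points, when they exist, tend to $\zeta$. So their periods tend to infinity, and by (P1) so do their multipliers. Then Proposition~\ref{prop:short}(ii) gives $\mu_J(\kappa\ge1)\to0$.

Suppose that $\zeta$ is periodic. By (P2) it is interior to $\X$, and for small $\rho$ it is the resonant point of $J$. Hence $J$ is regular, and $\{\kappa\ge i\}=A_\zeta^{-i}(J)$ for $i\le m/q$. Again Proposition~\ref{prop:short}(ii) gives \eqref{eq:geom}.

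By \eqref{eq:geom} we have $\theta(J)\to\theta$, so (b) and (d) follow from \eqref{eq:uniform}. So does (c), because $f^{-1}\{M_n\le u_n\}=\{r_B>n\}$ for the ball $B=\{X_0>u_n\}$. Finally,
\[
\Psi_J(w)\to\frac{\theta(1-w)}{1-(1-\theta)w}=\theta\sum_{i\ge1}\theta(1-\theta)^{i-1}(1-w^i).
\]
By Proposition~\ref{prop:laplace}, the Laplace functionals of $N_J$ on step functions converge to those of the process in (a). This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For all $\varepsilon,t>0$ we have $\sum_k\e^{-\varepsilon kt}<\infty$. So $\mathcal E$ is a countable union of sets of Hausdorff dimension zero.

If $\zeta\notin\mathcal E$, then $|\zeta-c_k|\ge\delta^{1/2}$ for all $k\le m$ once $\delta$ is small. Hence all short intervals containing $\zeta$ are regular, and the preceding proof applies without (S).

Let $v(\rho)=\mu(\zeta-\rho,\zeta+\rho)$. By Proposition~\ref{prop:short}(ii), $v(t\rho)/v(\rho)\to t$ for every $t>0$. Choose $\rho_n$ with $v(\rho_n)=1/n$. Then (c) gives $\mu(M_n\le g(t\rho_n))\to\e^{-\theta t}$. For each of the three choices of $g$, the level $g(t\rho_n)$ is an affine function of $g(t)$, which yields the stated laws.
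\end{proof}

\section{Separation of the critical orbit for typical parameters}\label{sec:param}

The comparison between parameter and phase derivatives used below is classical \cite{BC,Ts}. The additional point is that two iterates of the critical point cannot move with the same speed when they are very close to each other.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We may work in a compact interval of interior parameters. Write $\xi_n(a)=f_a^n(0)$. Then
\begin{equation}\label{eq:xi}
\xi_n'(a)=Df_a^{n-1}(c_1)\,T_n(a),\qquad T_n(a)=\sum_{i=0}^{n-1}\frac{\partial_af_a(c_i)}{Df_a^i(c_1)}.
\end{equation}

\emph{Expansion along the critical orbit.} For each $a\in\mathcal A$ there are $A,\lambda>0$ such that, whenever $l\ge2$ and $1\le i\le i+n\le l$,
\begin{equation}\label{eq:back}
|c_i|\ge l^{-A},\qquad|Df_a^n(c_i)|\ge l^{-A}\e^{\lambda n}.
\end{equation}
The first inequality holds by hypothesis, say with exponent $A_0$. For the second, pull back the ball of radius $l^{-A_1}$ about $c_{i+n}$ along $c_i,\dots,c_{i+n}$. By invariance and (P2), each member of the chain has $\mu$-measure at most $Cl^{-A_1/3}$. A member containing $0$ would have measure at least $l^{-A_0}/C$. So the pullback is diffeomorphic if $A_1$ is large. Then (P3) and (P1) give $l^{-A_1}/|Df_a^n(c_i)|\le C\e^{-\lambda n}$, as required.

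Thus $\mathcal A$ is a countable union of sets $\mathcal A'$ on each of which \eqref{eq:back} and $|T(a)|\ge1/A$ hold with fixed $A$ and $\lambda$. Fix such a set and fix $\varepsilon>0$. From now on, constants depend only on the family, $A$, $\lambda$ and $\varepsilon$. For $1\le k<l$ let
\[
\mathcal A_{k,l}=\{a\in\mathcal A':|\xi_l(a)-\xi_k(a)|<\e^{-\varepsilon l}\}.
\]
Let $l$ be large, $a\in\mathcal A_{k,l}$ and $j=l-k$.

\emph{The two speeds differ.} We claim that
\[
D_l/D_k=|Df_a^j(c_k)|\ge\e^{\lambda/2}.
\]
Let $N=\lceil(\log l)^2\rceil$. If $j\ge N$, the claim follows from \eqref{eq:back}. Otherwise, for $0\le i<j$ and $0\le u<N$,
\[
|c_{k+uj+i}-c_{k+i}|\le N\Upsilon^{Nj}\e^{-\varepsilon l}\le\e^{-\varepsilon l/2}.
\]
As $|c_{k+i}|\ge l^{-A}$, it follows that $|Df_a^{Nj}(c_k)|\le2|Df_a^j(c_k)|^N$. By \eqref{eq:back}, the left-hand side is at least $(2l)^{-A}\e^{\lambda N}$. Taking $N$-th roots proves the claim.

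Now $T_n\to T$ uniformly on $\mathcal A'$. So there is $k_0$ such that $|T_k|\le\e^{\lambda/4}|T_l|$ for $k\ge k_0$. For $k<k_0$ the derivative $\xi_k'$ is bounded, while $D_l$ is large. In both cases \eqref{eq:xi} gives
\begin{equation}\label{eq:speed}
|\xi_l'(a)-\xi_k'(a)|\ge D_l/C.
\end{equation}

\emph{Distortion in the parameter.} Let $B=2A+3$, and let $\omega(a)$ be the interval of radius $l^{-B}/D_l$ about $a$. Here and below, $D_n$ is evaluated at $a$. We claim that
\begin{equation}\label{eq:pardist}
|\xi_n'(b)-\xi_n'(a)|\le D_n/l\qquad(b\in\omega(a),\ 1\le n\le l).
\end{equation}
Assume this for all indices $i<n$. Since $D_i\le l^AD_l$ by \eqref{eq:back}, we have $|\xi_i(b)-\xi_i(a)|\le Cl^{A-B}$ for these indices. Hence
\[
\frac{Df_b(\xi_i(b))}{Df_a(\xi_i(a))}=1+O(l^{2A-B})=1+O(l^{-3})\qquad(1\le i<n).
\]
So each product of derivatives in \eqref{eq:xi} changes by a factor $1+O(l^{-2})$ in passing from $a$ to $b$. As $\sum1/D_i$ is bounded, $T_n(b)=T_n(a)+O(l^{-2})$. Thus $\xi_n'(b)-\xi_n'(a)=O(l^{-2})D_n$, which completes the induction.

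\emph{Conclusion.} By \eqref{eq:speed} and \eqref{eq:pardist}, we have $|(\xi_l-\xi_k)'|\ge D_l/(2C)$ throughout $\omega(a)$. So $\mathcal A_{k,l}$ occupies a proportion $O(l^B\e^{-\varepsilon l})$ of $\omega(a)$. By the Besicovitch covering theorem, $\mathcal A_{k,l}$ is covered by such intervals with bounded overlap. Its outer measure is therefore $O(l^B\e^{-\varepsilon l})$, which is summable over $k<l$. The Borel--Cantelli lemma, applied for $\varepsilon=1,\frac12,\frac13,\dots$, gives (S) almost everywhere on $\mathcal A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Avila and Moreira \cite{AM} proved that almost every quadratic map without an attracting cycle is Collet--Eckmann and has polynomial recurrence of the critical orbit. Only countably many parameters have a finite critical orbit. For the quadratic family, the transversality condition \eqref{eq:trans} holds whenever $\sum1/D_k<\infty$, by Levin \cite{Le}; see also \cite{Av}. (These papers use the affinely conjugate family $z^2-a$.) Now apply Theorems~\ref{thm:param} and~\ref{thm:uniform}.
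\end{proof}

\section{An Example}\label{sec:example}

Here we prove Theorem~\ref{thm:example}. The critical orbit will land extremely close to a periodic point $p$, with its spike pointing towards $p$. The target will be a ball having $p$ as an endpoint. The mass caught between the critical orbit and $p$ then visits the ball many times in succession, and it outweighs everything else in the ball.

\subsection{The map and the point}

Code $x<0$ by $0$ and $x>0$ by $1$, and give sequences the usual parity-lexicographic order. Let $\Sigma$ be the set of sequences that do not contain $00$. Fix $N\ge2$ and start with the words $K_0=10^N$ and $Z_0=1110$.

Given $K_{n-1}$ and $Z_{n-1}$, let $k=k_n$ be one more than the length of $K_{n-1}$. Let $P=P_n$ be $Z_{n-1}$ followed by a longer block of $1$s. Choose this block so that $P$ has an even number of $1$s and length $j=j_n>k$. Then $P$ begins with $111$ and is not a power of a shorter word. With $s=s_n=\lceil\e^{j^2}\rceil$, put
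\[
K_n=K_{n-1}P^{3s}110,\qquad Z_n=P^{2s}110.
\]
Each $K_n$ has an odd number of $1$s. The words $K_n$ and $Z_n$ increase to sequences $K\in10^N\Sigma$ and $Z\in\Sigma$. Since $K$ contains every $P_n^2$, it is not eventually periodic. Since $Z$ begins with every $P_n^2$, it is not periodic.

We use standard facts of kneading theory and Ma\~n\'e's theorem \cite[Chapters II and III]{MS}. The sequence $K$ exceeds all its shifts. So it is the itinerary of $c_1$ for some $f=f_a$, and $a\to2$ as $N\to\infty$. As $K$ is not periodic, all periodic orbits of $f$ are repelling. Every $u\in\Sigma$ is the itinerary of a unique point $x(u)$, and $\Gamma=x(\Sigma)$ is a compact set that does not contain $0$. It contains $c_i$ for $i\ge N+2$. Let $d>0$ be the distance from $0$ to $\Gamma\cup\{c_i:i\ge1\}$.

Orbit segments outside $(-d,d)$ are uniformly expanding. So $f\in\CC$, and after decreasing $\lambda$,
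\begin{equation}\label{eq:growth}
D_{i+t}\ge D_i\,\e^{\lambda t}/C\qquad(i\ge1,\ t\ge0).
\end{equation}
If $u,u'\in\Sigma$ agree on exactly their first $t$ symbols, then the interval between $x(u)$ and $x(u')$ stays outside $(-d,d)$ for $t$ steps. Hence $f^t$ has bounded distortion on it, and
\begin{equation}\label{eq:metric}
|x(u)-x(u')|\asymp|Df^t(x(u))|^{-1}.
\end{equation}
We take $\zeta=x(Z)$. It is not periodic, and it lies in $\X$ because $c_{k_n}\to\zeta$.

The following bound is a simple form of the known description of the density by spikes \cite{Y1,Ru}.

\begin{lemma}\label{lem:spikes}
For every short interval $Y$ near $\X$,
\[
\mu(Y)\le C|Y|+C\sum_{i\ge1}D_i^{-1/2}\sigma_i(Y).
\]
\end{lemma}

\begin{proof}
By (P1) there is $\delta_1>0$ such that all pullbacks of intervals of length $\delta_1$ are shorter than $d/2$. Their chains contain $0$ at most once, since a second passage would put $0$ and some $c_t$ in one pullback. Let $T\subset T^+$ be concentric with $Y$, of lengths $\delta_1/4$ and $\delta_1$.

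By (P3), the diffeomorphic pullbacks of $T$ contribute at most $C|Y|$ to $|f^{-n}(Y)|$. Any other point of $f^{-n}(Y)$ enters, at some time $n-i$, the set $V_i=U_i\cap f^{-i}(Y)$. Here $U_i$ is the pullback of $T$ of order $i$ containing $0$. The map $f^{i-1}$ takes a neighbourhood of $c_1$ diffeomorphically onto $T^+$, so (P3) gives
\begin{equation}\label{eq:Vi}
|V_i|\asymp D_i^{-1/2}\sigma_i(Y).
\end{equation}
We have $V_i\subset(-d/2,d/2)$, and all pullbacks of $(-d,d)$ are diffeomorphic. Hence $|f^{-(n-i)}(V_i)|\le C|V_i|$. Now sum over $i$ and average over $n$. By the ergodic theorem, the averages of the images of normalised Lebesgue measure on $\X$ converge to $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

Fix a large $n$. Let $p=x(P^\infty)$ and $\Lambda=Df^j(p)$. Since $P$ has an even number of $1$s, $\Lambda$ is positive, and $2\le\Lambda\le\Upsilon^j$. Sequences that begin with $P^t110$ are smaller than $P^\infty$. So $\zeta$ and the points $c_{k+ij}$, for $0\le i\le3s$, lie to the left of $p$. By \eqref{eq:metric} and bounded distortion,
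\[
\rho:=p-\zeta\asymp\Lambda^{-2s},\qquad p-c_{k+ij}\asymp\Lambda^{i-3s},\qquad D_{k+ij}\asymp D_k\Lambda^i.
\]
Moreover $Df^{k+ij-1}(c_1)<0$, so $\sigma_{k+ij}$ is supported to the right of $c_{k+ij}$.

Let $B=B_n=(p-2\rho,p)$, the ball of radius $\rho$ about $\zeta$. On $[\zeta,p]$ the map $f^j$ is increasing, with derivative at most $C\Lambda$. Therefore
\[
B\setminus f^{-j}(B)\subset Y:=\big(p-2\rho,\ p-\rho/(C\Lambda)\big].
\]
There is $i_0$, depending only on $f$, such that $c_{k+ij}$ lies between $Y$ and $p$ for $0\le i\le s-i_0$. Put $i_*=k+(s-i_0)j$ and $v=(\Lambda^{-3s}/D_k)^{1/2}$.

\emph{A lower bound for $\mu(B)$.} Let $V$ be the interval about $0$ that $f^k$ folds onto $[c_k,p)$. By \eqref{eq:Vi} and (P2), $\mu(V)\ge v/C$. Each point of $V$ visits $B$ at the times $k+ij$, for $0\le i\le s-i_0$.

It does not return to $V\subset(-d/2,d/2)$ at any time $1\le t\le i_*$. Indeed, for $t\le k$ it is within $d/2$ of $c_t$. For $t>k$ it lies between $c_t$ and $f^{t-k}(p)$, which are on the same side of $(-d,d)$. Distinct visits to $V$ thus produce disjoint blocks of visits to $B$. By the ergodic theorem,
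\begin{equation}\label{eq:lower}
\mu(B)\ge(s-i_0)\mu(V)\ge sv/C.
\end{equation}

\emph{An upper bound for $\mu(Y)$.} We split the sum in Lemma~\ref{lem:spikes} into three parts.

For $i\ge i_*$, use $\sigma_i(Y)\le C\rho^{1/2}$ and \eqref{eq:growth}. These terms add up to at most
\[
C(\rho/D_{i_*})^{1/2}\le C\Lambda^{i_0/2}v.
\]

For $k\le i<i_*$ with $j$ dividing $i-k$, the measure $\sigma_i$ is supported to the right of $Y$. These terms vanish.

For every other $i<i_*$, the itinerary of $c_i$ differs from $P^\infty$ within its first $2j$ symbols. This is because $j>k$ and no non-trivial rotation of $P$ equals $P$. Hence $|c_i-p|\ge d\,\Upsilon^{-2j}$, which is much larger than $\rho$. These terms, together with $C|Y|$, add up to at most $C\Upsilon^j\rho$. This is less than $v$ for large $n$, since $\rho\asymp\Lambda^{-2s}$ and $v\ge\Upsilon^{-k/2}\Lambda^{-3s/2}$.

Thus $\mu(Y)\le C\Upsilon^{i_0j/2}v$. By \eqref{eq:lower} and the choice of $s$, we get $\mu(Y)/\mu(B)\to0$ as $n\to\infty$.

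An orbit that enters $B$ during $[1,t/\mu(B)]$ either visits $B\setminus f^{-j}(B)$ during that period, or visits $B$ in the next $j$ steps. Therefore
\[
\mu\big(r_B\le t/\mu(B)\big)\le t\,\frac{\mu(Y)}{\mu(B)}+j\mu(B).
\]
The last term is at most $Cj\rho^{1/3}$ by (P2), so the right-hand side tends to $0$. \qed

\end{document}
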